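\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\DeclareMathOperator{\Ai}{Ai}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title{The optimal uniform growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose a group has $n$ generators, each commuting with all but at most $c$ of the others. Rafi and Tao bounded its growth rate in terms of $c$ alone. We find the largest possible growth rate to second order, uniformly in $c$, as $n/c\to\infty$. The leading term comes from Shearer's threshold in the Lov\'asz local lemma. The correction has order $(c/n)^{2/3}$, and its exact constant involves the first zero of the Airy function. We also obtain the corresponding sharp form of the local lemma for $n$ events.
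\end{abstract}

\section{Introduction}

For a group $G$ with a finite generating set $S$, write $B_R(G)$ for the ball of radius $R$ in the word metric. The growth rate of the pair is
\[
 h_G=\lim_{R\to\infty}\frac1R\log\#B_R(G).
\]
Prompted by a remark of Thurston on mapping class groups, Rafi and Tao \cite[Theorem 1]{RT14} proved that
\[
 h_G\le\log(2c+2)+1
\]
whenever each element of $S$ commutes with all but at most $c$ elements of $S$. Let $h(c,n)$ be the largest growth rate possible under this hypothesis when $\#S\le n$. Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{introthm}\label{Thm:Main}
For all $c\ge3$ and all $n$,
\[
 e^{h(c,n)}<\frac{2c^c}{(c-1)^{c-1}}-1 .
\]
As $n/c\to\infty$, uniformly in $c\ge 3$,
\[
 e^{h(c,n)}=\frac{2c^c}{(c-1)^{c-1}}
 \left(1-\big(\alpha+o(1)\big)\left(\frac{(c-2)^4}{2c(c-1)\,n^2}\right)^{1/3}\right)-1 .
\]
\end{introthm}

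The cases $c\le2$ are elementary. For $n\ge3$ one has $h(0,n)=0$, $h(1,n)=\log3$ and $h(2,n)=\log\big(8\cos^2(\pi/2n)-1\big)$; see Section~\ref{Sec:RAAG}.

The two generating sets singled out in \cite{RT14} have $c=3$ and $c=7$. The bounds obtained there, $\log 21.7\ldots$ and $\log 43.4\ldots$, improve as follows.

\begin{introcor}\label{Cor:MCG}
With the extended Lickorish generators, every mapping class group has growth rate less than $\log 12.5$. With the local Nielsen generators, $\operatorname{Aut}(F_k)$ has growth rate less than $\log 34.31$.
\end{introcor}

\subsection{Independence polynomials}

Theorem~\ref{Thm:Main} is equivalent to a statement about graphs. For a finite nonempty simple graph $H$, set
\[
 Z_H(p)=\sum_{I}(-p)^{\#I},
\]
where $I$ runs over the independent sets of vertices. Let $\lambda(H)$ be the smallest positive root of $Z_H$. Let $\lambda(c,n)$ be the minimum of $\lambda(H)$ over graphs with at most $n$ vertices and all valences at most $c$.

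\begin{introthm}\label{Thm:Root}
As $n/c\to\infty$, uniformly in $c\ge3$,
\[
 \lambda(c,n)=\frac{(c-1)^{c-1}}{c^c}
 \left(1+\big(\alpha+o(1)\big)\left(\frac{(c-2)^4}{2c(c-1)\,n^2}\right)^{1/3}\right).
\]
\end{introthm}

By a theorem of Shearer \cite{She85,SS05}, $p<\lambda(H)$ holds if and only if, in every family of events with dependency graph $H$ and probabilities at most $p$, there is positive probability that no event occurs. This gives:

\begin{introcor}
The threshold probability in the Lov\'asz local lemma for $n$ events, with a dependency graph of maximum valence at most $c$, is given by the formula of Theorem~\ref{Thm:Root}.
\end{introcor}

\subsection{Remarks and references}

The reduction to right-angled Artin groups is taken from \cite{RT14}. Their growth series was computed by Chiswell \cite{Chi94}; see also \cite{AP14}. Shearer \cite{She85} proved that $\inf_n\lambda(c,n)=(c-1)^{c-1}/c^c$. The leading term of Theorem~\ref{Thm:Main}, its optimality, and Corollary~\ref{Cor:MCG} follow by combining these known results. The new content is the dependence on $n$: a bound valid for all graphs that goes beyond Shearer's, and examples showing that its constant is best possible. For $c\ge 3$ we do not find $h(c,n)$ exactly for each $n$, and we make no claim that Corollary~\ref{Cor:MCG} is sharp.

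The limit $\log7$ for $c=2$ appears in the work of Vershik, Nechaev and Bikbov \cite{VNB00}. Gubarev \cite{Gub18} studies the extremal problem in which the number of edges, instead of the valence, is prescribed.

Our proof starts from the positivity of the cluster expansion of $-\log Z_H$, for which \cite{SS05} is a general reference. An exact identity limits how often a cluster can nearly touch itself. On the other hand, in a graph with only $n$ vertices, non-backtracking walks that leave a cluster must meet one another, and this forces such near-contacts. Comparing the two estimates gives, in the limit, the inequality $w''\le1+2ww'$, whose case of equality is solved by the Airy function. The count of meetings is a form of the birthday argument. For non-backtracking walks that subject is studied in \cite{Doz26,BGJ26}, whose results we do not use.

The examples come from averaging $Z_H$ over unions of random perfect matchings. The average has only real roots, by a classical argument of Laguerre. For the average over all graphs, real-rootedness is due to Brown and Nowakowski \cite{BN05}; the link with Laguerre's work is noted in \cite{Gub18}.

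\section{Growth rates and roots}

\subsection{Preliminaries}

For $c\ge3$ put $d=c-1$ and
\[
 p_*=\frac{d^d}{(d+1)^{d+1}},\qquad \rho_*=\frac1{d-1},\qquad
 b=\frac{2d(d+1)}{(d-1)^4},\qquad \kappa=\frac{(d-1)^2}{d},
\]
\[
 \eps=(d/n)^{1/3},\qquad \sigma=(bn^2)^{-1/3},\qquad \eta=\frac1{n\sigma},\qquad
 p(t)=p_*e^{\sigma t}.
\]
Theorem~\ref{Thm:Root} says that $\lambda(c,n)=p(\alpha+o(1))$. Asymptotic notation always refers to $\eps\to0$. It is uniform in $c$ and in the graph, but may depend on parameters that have been declared fixed. We have
\begin{equation}\label{Eq:Scales}
 \sigma\asymp\eps^2,\qquad d\eta\asymp\kappa\eta\asymp\eps,\qquad
 \eta^2=b\sigma,\qquad \frac{\kappa^2\eta^2}{\sigma}=\frac{2c}{d}.
\end{equation}
For $\rho>0$ define
\begin{equation}\label{Eq:Lambda}
 \Lambda(\rho)=\log\frac{p_*(1+2\rho)^{d+1}}{\rho(1+\rho)^d}
 =\int_1^{\rho/\rho_*}\frac{(z-1)\,dz}{z(1+\rho_*z)(1+2\rho_*z)} .
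\end{equation}
The integral shows that $\Lambda$ decreases from $\infty$ to $0$ on $(0,\rho_*]$, increases afterwards, and satisfies
\begin{equation}\label{Eq:Quadratic}
 \Lambda(\rho_*+\eta w)=(1+o(1))\,\sigma w^2\qquad\text{if }\eta w=o(\rho_*).
\end{equation}

Let $H$ be a graph with vertex set $V$. Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. Give each vertex a variable $p_v$. For $U\subset V$, let $Z(U)$ be the sum of $\prod_{v\in I}(-p_v)$ over the independent sets $I\subset U$. For $v\in U$,
\begin{equation}\label{Eq:Deletion}
 \frac{Z(U)}{Z(U\setminus\{v\})}=1-p_v\,\frac{Z(U\setminus N[v])}{Z(U\setminus\{v\})} .
\end{equation}
The last fraction is a telescoping product of ratios $Z(U'\setminus\{u\})/Z(U')$ with $\#U'<\#U$. By induction, the logarithm of each such ratio has nonnegative Taylor coefficients. Therefore
\[
 -\log Z(V)=\sum_{\ell\ne0}a_\ell\prod_vp_v^{\ell_v},\qquad a_\ell\ge0,
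\]
where $\ell=(\ell_v)$ runs over multi-indices. By Pringsheim's theorem, $\lambda(H)$ exists and the series converges when all $p_v$ lie in $(0,\lambda(H))$. We work in this range, and we set all $p_v$ equal to a common value $p$ after taking any derivatives.

Regard the terms of the series as a measure $\nu$ on multi-indices. Write $P=\{v:\ell_v>0\}$ and $|\ell|=\sum_v\ell_v$. Then $-\log Z(U)=\nu(P\subset U)$. For a function $f$ of $\ell$, the symbol $\nu(f)$ denotes its integral. Given $A\subset V$ and $v\in V$, set
\[
 q(A,v)=\nu(v\in P,\ P\cap A=\emptyset),\qquad
 \rho(A,v)=e^{q(A,v)}-1,\qquad x(A,v)=1-e^{-q(A,v)} .
\]
These quantities do not increase when $A$ grows, and $x=\rho/(1+\rho)$. For $v\notin A$, equation \eqref{Eq:Deletion} reads
\begin{equation}\label{Eq:Recursion}
 \log x(A,v)=\log p_v+\nu\big(P\cap A=\emptyset,\ v\notin P,\ P\cap N(v)\ne\emptyset\big).
\end{equation}
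We abbreviate the argument $(\emptyset,v)$ to a subscript $v$. For an oriented edge $e=(u,v)$ we abbreviate $(\{u\},v)$ to a subscript $e$, call $v$ the \emph{head} of $e$, and put $\bar e=(v,u)$. From \eqref{Eq:Deletion},
\begin{equation}\label{Eq:VertexEdge}
 \rho_v=\frac{p_vZ(V\setminus N[v])}{Z(V)}=\nu(\ell_v),\qquad
 \rho_e=\frac{\rho_v}{1+\rho_u},\qquad x_v=x_e(1+\rho_{\bar e}).
\end{equation}
In particular,
\begin{equation}\label{Eq:Blowup}
 \sum_v\rho_v=-\frac{pZ_H'(p)}{Z_H(p)}\longrightarrow\infty\qquad\text{as }p\uparrow\lambda(H).
\end{equation}

The next lemma is Shearer's bound, in the form that we need.

\begin{lemma}\label{Lem:Shearer}
If all valences of $H$ are at most $c$, then $\lambda(H)>p_*$. If $p\le p_*$ and $\rho\in(0,\rho_*]$ solves $\Lambda(\rho)=\log(p_*/p)$, then $\rho_v\le\rho$ for all $v$.
\end{lemma}

\begin{proof}
Assume first that also $p<\lambda(H)$. Put $y=\rho/(1+\rho)$, so that $p=y/(1+y)^{d+1}$. Let $v\notin A$, and let $u_1,\dots,u_k$ be its neighbors outside $A$. Then \eqref{Eq:Recursion} gives
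\[
 x(A,v)=p\prod_{i=1}^k\big(1+\rho(A\cup\{v,u_1,\dots,u_{i-1}\},u_i)\big).
\]
Induction on $\#(V\setminus A)$ shows that $\rho(A,v)\le y$ whenever $v$ has a neighbor in $A$, since then $k\le d$. Taking $A=\emptyset$ gives $x_v\le p(1+y)^{d+1}=y$, that is, $\rho_v\le\rho$. By \eqref{Eq:Blowup}, this bound forces $\lambda(H)>p_*$.
\end{proof}

\subsection{RAAGs}\label{Sec:RAAG}

Let $A_H$ be the right-angled Artin group with one generator for each vertex of $H$, in which two generators commute when they are \emph{not} adjacent. By \cite{Chi94,AP14}, its spherical growth series is
\[
 \sum_{g\in A_H}z^{\|g\|}=\frac1{Z_H\big(2z/(1+z)\big)}.
\]
The radius of convergence is the smallest positive pole, so $e^{h_{A_H}}=2/\lambda(H)-1$.

Given $(G,S)$, let $H$ be the graph on $S$ that joins the non-commuting pairs. Then $A_H$ maps onto $G$, taking generators to generators, and $h_G\le h_{A_H}$. Hence
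\[
 e^{h(c,n)}=\frac2{\lambda(c,n)}-1 .
\]
Thus Theorem~\ref{Thm:Main} follows from Lemma~\ref{Lem:Shearer} and Theorem~\ref{Thm:Root}. Similarly, if $H$ is a subgraph of $H'$, then $A_{H'}$ maps onto $A_H$, taking each generator to a generator or to the identity. So $\lambda(H')\le\lambda(H)$.

This also settles $c\le2$. The number $\lambda(H)$ is the minimum of its values on the components of $H$. A vertex has $\lambda=1$ and an edge has $\lambda=1/2$. For $c=2$ it is enough to consider cycles. The cycle of length $k$ has $Z_H(p)=z_+^k+z_-^k$, where $z_\pm$ are the roots of $z^2-z+p$. Its smallest root is $1/(4\cos^2(\pi/2k))$.

The next two sections prove the two inequalities in Theorem~\ref{Thm:Root}.

\section{The upper bound on growth}

\begin{theorem}\label{Thm:Upper}
Fix $T<\alpha$. If $\eps$ is small enough, then $\lambda(c,n)>p(T)$.
\end{theorem}

We may restrict to regular graphs, by the following lemma and the monotonicity of $\lambda$. Changing $n$ by $O(c)$ only multiplies $\sigma$ by $1+o(1)$.

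\begin{lemma}
A graph with at most $n$ vertices and valences at most $c$ is contained in a $c$-regular graph with between $n$ and $n+4c+1$ vertices.
\end{lemma}

\begin{proof}
Add isolated vertices to reach whichever of $n$, $n+1$ is even. Then add edges for as long as the valence bound permits. The vertices $u_1,\dots,u_k$ of valence less than $c$ are now pairwise adjacent, so $k\le c$. Adjoin a copy of $K_{c,c}$, split into $c$ perfect matchings. If $u_i$ lacks $k_i$ edges, delete $\lfloor k_i/2\rfloor$ edges of the $i$-th matching and join their endpoints to $u_i$. An even number of vertices still lack one edge each. Pair them and adjoin a second $K_{c,c}$. For each pair $u,u'$, delete a different edge $vv'$ of this copy and add $uv$ and $u'v'$.
\end{proof}

For the rest of the section $H$ is $c$-regular with $n$ vertices. For $p=p(t)<\lambda(H)$, define $w_v(t)$ by
\[
 \rho_v=\rho_*+\eta\,w_v(t).
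\]
By \eqref{Eq:VertexEdge}, $w_v$ is increasing and convex. The main step is the following estimate.

\begin{proposition}\label{Prop:Key}
Fix $L,\tau>0$. Suppose that $|t|,|m|\le L$, that $p(t)<\lambda(H)$, and that $w_v(t)\le m$ for all $v$. Then every vertex $o$ satisfies
\[
 \frac{w_o'(t)-w_o'(t-\tau)}{\tau}\le1+2m\,w_o'(t)+o(1)\big(1+w_o'(t)\big).
\]
\end{proposition}

We keep these hypotheses until the proposition is proved. Put
\[
 \zeta=\eps^{3/4},\qquad r=\lceil(\log\eps)^2\rceil .
\]
Thus $r$ grows more slowly than any power of $1/\eps$, and $(2/3)^r$ decays faster than any power of $\eps$.

\subsection{An identity}

Write $e\to e'$ when $e=(u,v)$ and $e'=(v,u')$ with $u'\ne u$. The non-backtracking random walk has the doubly stochastic transition matrix $Q(e,e')=\one_{e\to e'}/d$. Define
\[
 \xi_v=\one_{v\notin P}\,\big(\#(P\cap N(v))-1\big)^+,\qquad X_v=\nu(\xi_v).
\]
For $e=(u,v)$, we have
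\[
 \sum_{u'\in N(v)\setminus\{u\}}\one_{v\notin P,\,u'\in P}
 =\one_{u,v\notin P,\ P\cap N(v)\neq\emptyset}+\xi_v .
\]
So \eqref{Eq:Recursion} becomes
\begin{equation}\label{Eq:Edge}
 \log x_e=\log p_v+\sum_{e\to e'}q_{e'}-X_v .
\end{equation}
This is the usual recursion on a tree, with an exact error term. The function $y/(1+y)^{d+1}$ has its maximum $p_*$ at $y=1/d$, and Taylor's formula in the variable $\log y$ gives
\begin{equation}\label{Eq:Flat}
 \log\frac{y}{(1+y)^{d+1}}=\log p+O(\delta^2)
 \qquad\text{if } y=\frac{1+O(\delta)}d\text{ and }\eps\le\delta=o(1).
\end{equation}
Set $\rho_0=\rho_*+\eta m$, $\theta_0=\rho_0/(1+\rho_0)$ and $\theta=(1+\eps^{3/2})\theta_0$. Then
\begin{equation}\label{Eq:Theta}
 \frac1{d\theta}=1-\kappa\eta m+o(\eps).
\end{equation}

\begin{lemma}\label{Lem:EdgeBound}
Every oriented edge satisfies $\rho_e\le\theta$.
\end{lemma}

\begin{proof}
Suppose $\rho_e\ge y$, where $\theta_0\le y\le\theta$. By \eqref{Eq:Edge} and \eqref{Eq:Flat},
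\[
 \sum_{e\to e'}q_{e'}\ge d\log(1+y)-O(\eps^2).
\]
So some successor has $\rho_{e'}\ge(1-O(\eps^2))y$. If $\rho_e>\theta$ for some $e$, iteration gives a path $v_0,\dots,v_r$ on all of whose edges $\rho$ is at least $y_0=(1+\eps^{3/2}/2)\theta_0$. Note that $y_0\le2/3$. By \eqref{Eq:VertexEdge}, $\rho_{v_j}\ge y_0(1+\rho_{v_{j-1}})$. Hence
\[
 \rho_{v_r}\ge(1-y_0^r)\frac{y_0}{1-y_0}\ge\big(1-(2/3)^r\big)\big(1+\eps^{3/2}/2\big)\rho_0>\rho_0,
\]
contrary to the hypothesis.
\end{proof}

Let $\mu=\ell_o\,\nu$ and $D=p_o\,\partial/\partial p_o$, so that $D\nu(f)=\mu(f)$ for $f$ independent of the variables. Let $\partial P$ be the set of oriented edges $(u,v)$ with $u\in P$ and $v\notin P$. Define
\[
 \pi(e)=\mu(e\in\partial P),\qquad \chi=\sum_e\pi(e),\qquad
 \Xi=\sum_v\mu(\xi_v),\qquad K=\chi+\frac1\eps .
\]
Note that $Dq_e=\pi(\bar e)$. Applying $D$ to \eqref{Eq:Edge} yields
\begin{equation}\label{Eq:Derivative}
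 \frac{\pi(\bar e)}{\rho_e}=\one_{v=o}+\sum_{e\to e'}\pi(\overline{e'})-\mu(\xi_v).
\end{equation}
Each edge has $d$ predecessors, so summing over $e$ gives the identity
\begin{equation}\label{Eq:Sum}
 c\,\Xi+\sum_e\pi(\bar e)\Big(\frac1{\rho_e}-\frac1\theta\Big)=c+\Big(d-\frac1\theta\Big)\chi .
\end{equation}
All terms on the left are nonnegative. By \eqref{Eq:Theta}, we obtain
\begin{equation}\label{Eq:XiUpper}
 \Xi\le1+\frac dc\,\kappa\eta m\,\chi+o(\eps K),\qquad\text{and in particular }\ \Xi=O(\eps K).
\end{equation}

\subsection{Good vertices}

Call $v$ \emph{full} if $x_v\ge(1-3\zeta)\theta$. By \eqref{Eq:VertexEdge} and the upper bounds $\rho_u\le\rho_0$ and $\rho_e\le\theta$, a full vertex $v$ and any edge $e$ with head $v$ satisfy
\begin{equation}\label{Eq:Full}
 \rho_v=(1+O(\zeta))\rho_*,\qquad d\rho_e=1+O(\zeta).
\end{equation}
Call $v$ \emph{good} if it is full and $X_v\le\eps^{5/4}$, and \emph{bad} otherwise.

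\begin{lemma}\label{Lem:Bad}
For $0\le j\le r$, the edges with a bad head have mass $O(\eps^{1/4}K)$ under $\pi Q^j$.
\end{lemma}

\begin{proof}
Apply \eqref{Eq:Derivative} to the reverse of $e=(u,v)$. It gives $\pi(e)\le\theta\one_{u=o}+d\theta\,(\pi Q)(e)$. Since $\pi$ and $\pi Q$ have equal total mass,
\begin{equation}\label{Eq:Stationary}
 \|\pi Q-\pi\|_1\le 2c\theta+2|d\theta-1|\chi=O(\eps K).
\end{equation}
Hence $\|\pi Q^j-\pi\|_1=O(r\eps K)$, and it suffices to treat $j=0$.

Call an edge $e$ \emph{low} if $\rho_e<(1-\zeta)\theta$. By \eqref{Eq:Sum}, the reverses of low edges have $\pi$-mass $O(\eps K/\zeta)=O(\eps^{1/4}K)$. By \eqref{Eq:Stationary}, the same holds for $\pi Q$. Suppose two distinct edges $e_1,e_2$ with head $v$ are not low. Since $e_1\to\bar e_2$, equation \eqref{Eq:Edge} gives $x_{e_1}\le p(1+\theta)^{d-1}(1+\rho_{\bar e_2})$. With \eqref{Eq:VertexEdge} and \eqref{Eq:Flat}, we get
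\[
 x_v\ge\frac{x_{e_1}x_{e_2}}{p(1+\theta)^{d-1}}
 \ge\frac{(1-\zeta)^2\theta^2}{p(1+\theta)^{d+1}}\ge(1-3\zeta)\theta .
\]
So if $v$ is not full, all but at most one of the edges with head $v$ are low. A walk arriving at such a vertex leaves along the reverse of a low edge with probability at least $(d-1)/d\ge1/2$. Therefore the edges whose head is not full have $\pi$-mass $O(\eps^{1/4}K)$.

Next put $\delta_e=d\big(\log(1+\theta)-q_e\big)\ge0$. By \eqref{Eq:Full}, there is a constant $C$ such that $\delta_e\le C\zeta$ whenever the head of $e$ is full. Let $\tilde\delta_e=\min\{\delta_e,C\zeta\}$. We claim that every edge $e$, with head $v$, satisfies
\[
 X_v\one_{v\text{ full}}\le\tilde\delta_e-(Q\tilde\delta)_e+O(\zeta^2).
\]
If $\delta_e>C\zeta$, the left side vanishes and $\tilde\delta_e\ge(Q\tilde\delta)_e$. Otherwise $d\rho_e=1+O(\zeta)$, and \eqref{Eq:Flat} gives $\log x_e=\log p+dq_e+O(\zeta^2)$. Then \eqref{Eq:Edge} reads $X_v=\delta_e-(Q\delta)_e+O(\zeta^2)$, which implies the claim.

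Integrate the claim against $\pi$. By \eqref{Eq:Stationary}, the right side contributes $O(\zeta\eps K+\zeta^2K)=O(\eps^{3/2}K)$. By Markov's inequality, the edges whose head is full and bad have $\pi$-mass $O(\eps^{1/4}K)$.
\end{proof}

\begin{lemma}\label{Lem:Size}
We have $\mu(|\ell|)=\eta\,w_o'(t)/\sigma$ and $\chi=\kappa\,\mu(|\ell|)+o(K)$. Consequently $\eps K=O(1+w_o'(t))$.
\end{lemma}

\begin{proof}
The first formula is the derivative of $\rho_o=\nu(\ell_o)$ in $t$. Adding $q_{\bar e}$ to both sides of \eqref{Eq:Edge} gives $\log x_v=\log p_v+\sum_{u\in N(v)}q_{(v,u)}-X_v$. Apply $D$ to obtain
\[
 \frac{\mu(\ell_v)}{\rho_v(1+\rho_v)}=\one_{v=o}+\sum_{u\in N(v)}\pi(u,v)-\mu(\xi_v).
\]
Multiply by $\kappa\rho_v(1+\rho_v)$, which is always $O(1)$ and is $1+O(\zeta)$ when $v$ is full. Now sum over $v$, using Lemma~\ref{Lem:Bad} and \eqref{Eq:XiUpper}. This gives the second formula. The last assertion follows from \eqref{Eq:Scales}.
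\end{proof}

\subsection{Returning walks}

We next show that $\Xi$ controls the walks that leave $P$ and later come back to a neighbor of $P$. The following inequality moves the point of return by one step.

\begin{lemma}\label{Lem:Step}
Let $A,B\subset V$ and $v\in V$. Let $\mathcal A$ be the event that $P$ misses $A$ and meets $B$. Then
\[
 \nu(\mathcal A,\ v\in P)\ge\rho(A\cup B,v)\;\nu\big(\mathcal A,\ v\notin P,\ P\cap N(v)\ne\emptyset\big).
\]
The same inequality holds with $\mu$ in place of $\nu$, and with the same factor $\rho(A\cup B,v)$.
\end{lemma}

\begin{proof}
Write the inequality as $s\ge\rho s'$. If $v\in A\cup B$, then $\rho=0$. Otherwise $s=q(A,v)-q(A\cup B,v)$, and \eqref{Eq:Recursion} gives $x(A,v)=e^{s'}x(A\cup B,v)$. Hence
\[
 s=-\log\big(1-\rho(e^{s'}-1)\big).
\]
Both $\rho$ and $s'$ are power series in the $p_u$ with nonnegative coefficients. By this formula, so is $s-\rho s'$. Thus $s\ge\rho s'$ and $Ds\ge D(\rho s')\ge\rho\,Ds'$.
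\end{proof}

Let $v_0,v_1,v_2,\dots$ be the non-backtracking walk, and let $\EE_e$ denote expectation when $(v_0,v_1)=e$. For $i\ge1$ put
\[
 Y_i^+=N(v_i)\setminus\{v_{i-1}\},\qquad Y_i^-=N(v_i)\setminus\{v_{i+1}\},\qquad Y_i=Y_i^+\cap Y_i^- .
\]
Let $\cG_k$ be the event that $v_1,\dots,v_k$ are good. Given $v_0,\dots,v_k$, let $\cR_k$ be the set of $\ell$ for which $(v_0,v_1)\in\partial P$ and $P$ misses $Y_1^+,\dots,Y_{k-1}^+$ but meets $Y_k^+$. Define
\[
 R_k=\sum_e\EE_e\big[\one_{\cG_k}\,\mu(\cR_k)\big].
\]

\begin{lemma}\label{Lem:Return}
For $1\le k\le2r$ we have $R_k\le2\,\Xi+o(\eps K)$.
\end{lemma}

\begin{proof}
Set $W_1=1$, and for $j\ge2$ set
\[
 \Gamma_j=\{v_0,\dots,v_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1},\qquad
 W_j=W_{j-1}\min\{1,\ d\rho(\Gamma_j,v_j)\}.
\]
We do not assume that the walk avoids itself; Lemma~\ref{Lem:Step} allows arbitrary sets.

Apply that lemma to $\mu$, with $v=v_{k+1}$, $B=\{v_0\}$ and $A=\{v_1,\dots,v_k\}\cup Y_1\cup\dots\cup Y_k$. For the $d$ choices of $v_{k+1}$, the events on the left are disjoint subsets of $\cR_k$, since each forces $P\cap Y_k^+=\{v_{k+1}\}$. The event on the right contains $\cR_{k+1}$. So $W_k\,\mu(\cR_k)$ is a supermartingale. If a vertex $v\notin P$ has at least two neighbors in $P$, then it has at most $2\xi_v$ of them. Therefore
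\begin{equation}\label{Eq:Weighted}
 \sum_e\EE_e\big[W_k\,\mu(\cR_k)\big]\le\sum_e\EE_e\big[\mu(\cR_1)\big]\le2\,\Xi .
\end{equation}

It remains to remove the weights. For $1\le i<j$, let
\[
 y_{ij}=\nu\big(v_j\in P,\ v_{j-1}\notin P,\ P\text{ misses }Y^-_{i+1},\dots,Y^-_{j-1}\text{ and meets }Y_i^-\big).
\]
Since $\Gamma_j=\{v_{j-1}\}\cup Y_1^-\cup\dots\cup Y_{j-1}^-$, we have
\[
 q_{(v_{j-1},v_j)}-q(\Gamma_j,v_j)=\sum_{i<j}y_{ij}.
\]
If $v_j$ is good, this and \eqref{Eq:Full} give $d\rho(\Gamma_j,v_j)\ge1-O(\zeta)-2d\sum_{i<j}y_{ij}$. Summing $W_{j-1}-W_j$ over $j$, we find that on $\cG_k$
\begin{equation}\label{Eq:Loss}
 1-W_k\le O(k\zeta)+J,\qquad\text{where }\ J=2d\sum_{1\le i<j\le k}\one_{v_i\text{ good}}\,W_{j-1}\,y_{ij}.
\end{equation}

Now apply Lemma~\ref{Lem:Step} to $\nu$, with $v=v_j$, $B=Y_i^-$ and $A=\{v_{j-1}\}\cup Y_{i+1}^-\cup\dots\cup Y_{j-1}^-$. The left side is $y_{ij}$, and $A\cup B\subset\Gamma_j$. For the $d$ choices of $v_{j+1}$, the events defining $y_{i,j+1}$ are disjoint, since each forces $P\cap N(v_j)=\{v_{j+1}\}$. They all lie in the event on the right. Hence
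\[
 y_{ij}\ge\rho(\Gamma_j,v_j)\sum_{v_{j+1}}y_{i,j+1},
\]
and $W_{j-1}y_{ij}$ is a supermartingale in $j\ge i+1$. Moreover $\sum_{v_{i+1}}y_{i,i+1}\le2X_{v_i}$, by the count used for \eqref{Eq:Weighted}. It follows that
\[
 \EE_e[W_{j-1}y_{ij}\mid v_0,\dots,v_i]\le2X_{v_i}/d,
\]
and so $\EE_e[J]\le2k^2\eps^{5/4}$ for every $e$.

Finally, $\mu(\cR_k)\le\pi(e)$ for a walk that starts with $e$. From \eqref{Eq:Weighted} and \eqref{Eq:Loss},
\[
 \big(1-O(k\zeta)\big)R_k\le2\,\Xi+2k^2\eps^{5/4}\chi .
\]
Since $k\le 2r$ and $\Xi=O(\eps K)$, the lemma follows.
\end{proof}

For a given $P$, start a walk of unit mass on each edge of $\partial P$. Say that a walk \emph{survives} to time $j$ if $\cG_j$ holds and $P$ misses $Y_1^+,\dots,Y_j^+$. Let $f_j(u,v)$ be the mass that survives to time $j$ and has $(v_{j-1},v_j)=(u,v)$. Let $\beta=\sum_ef_r(e)$. These are all functions of $P$.

\begin{lemma}\label{Lem:Birthday}
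We have $\beta\le\#\partial P$, $\ \mu(\#\partial P-\beta)=o(K)$, and
\[
 \frac{\mu(\beta^2)}n\le\frac{2c}d\,\Xi+o(\eps K).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. A walk that fails to survive to time $r$ either visits a bad vertex by then or is counted in some $R_k$ with $k\le r$. Lemmas~\ref{Lem:Bad} and~\ref{Lem:Return} therefore give $\mu(\#\partial P-\beta)=O(r\eps^{1/4}K)=o(K)$.

Put $R=\max_{k\le2r}R_k$ and
\[
 M_j=\mu\bigg(\sum_v\Big(\sum_uf_j(u,v)\Big)^2\bigg),\qquad
 M_j^0=\mu\Big(\sum_ef_j(e)^2\Big).
\]
Let $2\le j\le r$. Take two surviving paths $v_0,\dots,v_j$ and $v_0',\dots,v_j'$ with $v_j=v_j'$ and $v_{j-1}\ne v_{j-1}'$. The concatenation
\[
 v_0,\dots,v_j,v_{j-1}',\dots,v_1'
\]
is a non-backtracking path of length $2j-1$ that satisfies $\cG_{2j-1}$. None of $v_2',\dots,v_j'$ has a neighbor in $P$, and the only neighbor of $v_1'$ in $P$ is $v_0'$. So $\ell\in\cR_{2j-1}$ for this path, and the path determines the original pair. Its mass $d^{-(2j-2)}$ is the product of the two masses. This proves $M_j-M_j^0\le R_{2j-1}\le R$.

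Next, $d\,f_{j+1}(v,u')\le\sum_{u\ne u'}f_j(u,v)$. Squaring and summing over the $d+1$ choices of $u'$ and over $v$ gives
\[
 d^2M_{j+1}^0\le(d-1)M_j+M_j^0\le dM_j^0+(d-1)R .
\]
Thus $M^0_{j+1}-R/d\le(M_j^0-R/d)/d$. As $Q$ is doubly stochastic, $f_2\le1$ and so $M_2^0\le\chi$. It follows that
\[
 M_r\le M_r^0+R\le\Big(1+\frac1d\Big)R+2^{2-r}\chi .
\]
The Cauchy--Schwarz inequality over the $n$ vertices gives $\mu(\beta^2)/n\le M_r$. Lemma~\ref{Lem:Return} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Key}]
Let $\phi=1-e^{-\sigma\tau|\ell|}$ and $z=\kappa\phi/(\sigma\tau)$. Since $0\le z\le\kappa|\ell|$,
\[
 \beta^2\ge2\beta z-z^2\ge(2\beta-\kappa|\ell|)\,z .
\]
The measure $(1-\phi)\mu$ is the measure $\mu$ at time $t-\tau$. The hypotheses also hold at that time, with $L+\tau$ in place of $L$, and the value of $K$ there is no larger. Applying Lemma~\ref{Lem:Size} at both times and subtracting gives
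\[
 \mu(\phi\,\#\partial P)=\kappa\,\mu(\phi|\ell|)+o(K),\qquad
 \mu(\phi|\ell|)=\frac\eta\sigma\big(w_o'(t)-w_o'(t-\tau)\big).
\]
By Lemma~\ref{Lem:Birthday}, the first formula remains true with $\beta$ in place of $\#\partial P$. Using \eqref{Eq:Scales},
\[
 \frac{\mu(\beta^2)}n\ge\frac{\kappa\eta}{\tau}\Big(\kappa\,\mu(\phi|\ell|)-o(K)\Big)
 =\frac{2c}d\cdot\frac{w_o'(t)-w_o'(t-\tau)}\tau-o(\eps K).
\]
So, by Lemma~\ref{Lem:Birthday}, the difference quotient is at most $\Xi+o(\eps K)$. By \eqref{Eq:XiUpper}, Lemma~\ref{Lem:Size} and \eqref{Eq:Scales},
\[
 \Xi\le1+2m\,w_o'(t)+o(\eps K).
\]
The proposition follows, because $\eps K=O(1+w_o'(t))$.
\end{proof}

\subsection{Comparison with the Airy function}

The function $\omega(t)=\Ai'(-t)/\Ai(-t)$ is smooth for $t<\alpha$. The Airy equation $\Ai''(z)=z\Ai(z)$ gives $\omega'=t+\omega^2$, and hence $\omega''=1+2\omega\omega'$. As $t\to-\infty$, the standard expansions \cite[\S9.7]{DLMF} give
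\[
 \omega(t)=-|t|^{1/2}-\tfrac14|t|^{-1}+O(|t|^{-5/2}),\qquad
 \omega'(t)=\tfrac12|t|^{-1/2}+O(|t|^{-2}).
\]

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
We may assume $T>0$. Choose $\delta>0$ with $T+\delta<\alpha$, and consider $\psi(t)=a\,\omega(a(t+\delta))$. When $a=1$, the expansions above provide an $L_0>2$ such that
\begin{equation}\label{Eq:Start}
 \psi(t)>-|t|^{1/2}\quad\text{and}\quad\psi'(t)>\tfrac12|t|^{-1/2}
 \qquad\text{on }[-L_0,-L_0+1].
\end{equation}
Fix $a>1$ so close to $1$ that \eqref{Eq:Start} persists and $a(T+\delta)<\alpha$. Since $\psi''=a^3+2\psi\psi'$, we can fix $\tau\in(0,1)$ and $\gamma>0$ such that
\begin{equation}\label{Eq:Barrier}
 \frac{\psi'(t)-\psi'(t-\tau)}\tau\ge1+\gamma+2\psi(t)\psi'(t)\qquad\text{on }[-L_0+1,T].
\end{equation}
All of these choices depend only on $T$.

On $[-L_0,-L_0+1]$, Lemma~\ref{Lem:Shearer} and \eqref{Eq:Quadratic} give $w_v(t)\le-|t|^{1/2}+o(1)$ for all $v$. Use this bound as $m$ in Proposition~\ref{Prop:Key}. The left side there is nonnegative by convexity, so $w_v'(t)\le\frac12|t|^{-1/2}+o(1)$. By \eqref{Eq:Start}, for small $\eps$ the inequalities
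\begin{equation}\label{Eq:Trap}
 p(t)<\lambda(H),\qquad w_v(t)<\psi(t),\qquad w_v'(t)<\psi'(t)\qquad(v\in V)
\end{equation}
hold on $[-L_0,-L_0+1]$.

Suppose that they first fail at some $t_1\in(-L_0+1,T]$. The $w_v$ stay bounded as $t\uparrow t_1$, so $p(t_1)<\lambda(H)$ by \eqref{Eq:Blowup}. Integrating the third inequality gives $w_v(t_1)<\psi(t_1)$ for all $v$. Hence $w_o'(t_1)=\psi'(t_1)$ for some $o$, while $w_o'(t_1-\tau)<\psi'(t_1-\tau)$. Proposition~\ref{Prop:Key}, with $m=\psi(t_1)$, now gives
\[
 \frac{\psi'(t_1)-\psi'(t_1-\tau)}\tau\le1+2\psi(t_1)\psi'(t_1)+o(1).
\]
This contradicts \eqref{Eq:Barrier} for small $\eps$. So \eqref{Eq:Trap} holds at $T$.
\end{proof}

\section{Graphs with nearly maximal growth}

\begin{theorem}\label{Thm:Lower}
Fix $T>\alpha$. If $\eps$ is small enough, then $\lambda(c,n)<p(T)$.
\end{theorem}

Since $\lambda(c,n)\le\lambda(c,n-1)$, it suffices to treat even $n$. Let $H$ be the union of $c$ independent uniform perfect matchings on $n$ vertices, with repeated edges merged. Its valences are at most $c$. Put $F(p)=\EE\,Z_H(p)$. If $F(p)=0$ for some $p>0$, then some outcome has $Z_H(p)\le0$, and so $\lambda(c,n)\le p$. We will show that $F$ has a positive root below $p(T)$.

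\subsection{The average polynomial}

A given set of $k\le n/2$ vertices contains no edge of a uniform perfect matching with probability
\[
 \prod_{i=0}^{k-1}\frac{n-2i}{n-i}=2^k\binom{n/2}k\Big/\binom nk=2^k\prod_{i=n/2+1}^n\Big(1-\frac ki\Big).
\]
Write $F=\sum_kc_k(-p)^k$. Then $c_k$ is $\binom nk$ times the $c$-th power of this probability. With $\vartheta=p\,\partial/\partial p$ and $E_i=1-\vartheta/i$, this says that
\[
 F=\bigg(\prod_{i=n/2+1}^nE_i^{\,d}\bigg)(1-2^cp)^{n/2}.
\]
The coefficients satisfy $(k+1)(n-k)^dc_{k+1}=(n-2k)^{d+1}c_k$. Equivalently,
\begin{equation}\label{Eq:ODE}
 -\frac\vartheta n\Big(1+\frac1n\Big)^dE_{n+1}^{\,d}F=p\,E_{n/2}^{\,d+1}F .
\end{equation}

\begin{lemma}\label{Lem:Laguerre}
Let $f$ be a polynomial of degree $k\le i$ whose roots all lie in $[p_1,\infty)$, where $p_1>0$. Then all roots of $E_if$ lie in $[p_1,\infty)$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. We have $E_if=-i^{-1}p^{i+1}(p^{-i}f)'$. Rolle's theorem supplies $k-1$ roots, with multiplicity, between the extreme roots of $f$. If $k=i$, the degree drops and there are no others. If $k<i$, then $p^{-i}f$ vanishes at infinity, which supplies the last root.
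\end{proof}

In particular, all roots of $F$ are positive. Suppose, for a contradiction, that they are all at least $p(T)$ along a sequence of pairs $(c,n)$ with $\eps\to0$. Fix a compact interval $I\subset(-\infty,T)$. From now on $p=p(t)$ with $t\in I$, primes denote derivatives in $t$, and estimates are uniform on $I$. For a nonconstant polynomial $f$ with roots $p_k\ge p(T)$, set
\[
 \varrho[f]=-\frac{\vartheta f}{nf}=\frac1n\sum_k\frac p{p_k-p}>0.
\]
Write $\varrho=\varrho[F]=\rho_*+\eta w$.

\begin{lemma}\label{Lem:Shift}
We have $0<\varrho'=O(\varrho)$. If $i\in\{n/2,\,n+1\}$, $a=n/i$ and $0\le j\le d$, then
\[
 \varrho[E_i^{\,j}F]=\varrho-(1+O(\eps))\,j\eta\,\frac{a\varrho'}{1+a\varrho}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Laguerre}, each $f=E_i^{\,j}F$ has all its roots in $[p(T),\infty)$, and its degree is at least $n/2-1$. Each term $y=p/(p_k-p)$ is $O(1/\sigma)$ on $I$. It satisfies $y'=\sigma(1+y)y$ and $y''=\sigma(1+2y)y'$. Hence $g=\varrho[f]$ satisfies $0<g'=O(g)$ and $g''=O(g')$. Since $E_if=(1+ag)f$,
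\[
 \varrho[E_if]=g-\eta\,\frac{ag'}{1+ag}.
\]
This formula and its derivative show that one application of $E_i$ multiplies each of $g$ and $g'$ by $1+O(\eta)$. Up to $d$ applications multiply them by $1+O(d\eta)=1+O(\eps)$. Summing the displayed increments proves the lemma.
\end{proof}

\subsection{The smallest root}

\begin{proposition}\label{Prop:Riccati}
Uniformly on $I$, we have $w'=(1+o(1))\,w^2+t+o(1)$.
\end{proposition}

\begin{proof}
Dividing \eqref{Eq:ODE} by $F$ gives
\[
 \varrho[E_{n+1}^{\,d}F]\prod_{j=0}^{d-1}\Big(1+\frac1n+\varrho[E_{n+1}^{\,j}F]\Big)
 =p\prod_{j=0}^{d}\Big(1+2\varrho[E_{n/2}^{\,j}F]\Big).
\]
Take logarithms and insert Lemma~\ref{Lem:Shift}. Each correction in that lemma is $O(\eps\varrho)$, so the logarithms can be linearized with relative error $O(\eps)$. The terms $1/n$ contribute $O(d/n)=O(\eps^3)$. We obtain
\begin{equation}\label{Eq:Log}
 \Lambda(\varrho)+\sigma t+O(\eps^3)=\eta\varrho'\,(C_1-C_2-C_3),
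\end{equation}
where $C_1$, $C_2$, $C_3$ are, each up to a factor $1+O(\eps)$,
\[
 \frac{2d(d+1)}{(1+2\varrho)^2},\qquad\frac{d(d-1)}{2(1+\varrho)^2},\qquad\frac d{\varrho(1+\varrho)} .
\]

We first show that $\varrho/\rho_*\to1$. Let $z=\min\{\varrho,2\}/\rho_*$. Dropping $C_2$ and $C_3$ from \eqref{Eq:Log} and using $\varrho'=O(\varrho)$ gives $\Lambda(\varrho)=O(\eps(1+z))$. On the other hand, the integral in \eqref{Eq:Lambda} gives $\Lambda(\varrho)\ge(z-1-\log z)/15$. Hence $z\to1$. Since $\rho_*\le1$, this means that $\varrho/\rho_*\to1$.

Each $C_k$ is therefore $1+o(1)$ times the value of its main term at $\rho_*$, and these values are $O(d^2)=O(1/b)$. Thus
\[
 C_1-C_2-C_3=(d-1)^2\Big(\frac{2d}{d+1}-\frac{d-1}{2d}-1\Big)+o(1/b)=\frac{1+o(1)}b .
\]
Also $\eta\varrho'/b=\sigma w'$ by \eqref{Eq:Scales}. Substitute this and \eqref{Eq:Quadratic} into \eqref{Eq:Log}, and divide by $\sigma$.
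\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Let $\varphi$ be a Lipschitz function with compact support in $(-\infty,T)$, and let $0<\gamma<1$. By Proposition~\ref{Prop:Riccati}, far enough along the sequence we have $t-\gamma\le w'-(1-\gamma)w^2$ on the support of $\varphi$. Integration by parts gives
\[
 \int(t-\gamma)\varphi^2\le\int\big(-2w\varphi\varphi'-(1-\gamma)w^2\varphi^2\big)
 \le\frac1{1-\gamma}\int(\varphi')^2 .
\]
Letting $\gamma\to0$, we conclude that $\int t\varphi^2\le\int(\varphi')^2$ for every such $\varphi$.

Choose $\delta>0$ with $\alpha+\delta<T$. Let $\varphi(t)=\Ai(\delta-t)$ for $t\le\alpha+\delta$, and $\varphi(t)=0$ otherwise. The Airy equation gives
\[
 \int(\varphi')^2=\int(t-\delta)\varphi^2<\int t\varphi^2 .
\]
Both $\varphi$ and $\varphi'$ decay faster than exponentially at $-\infty$, so the strict inequality survives a distant cutoff. This is a contradiction. Hence $F$ has a positive root below $p(T)$ for all small $\eps$.
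\end{proof}

Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower} together give Theorem~\ref{Thm:Root}, and with it Theorem~\ref{Thm:Main}.

\end{document}
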